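# Periodicity of higher real K-theories by Mayer–Vietoris

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Hill, Li, Liu, Shi, Wang and Xu found an explicit period for $E_h^{hG}$ at the prime 2, for every height $h$ and every finite subgroup $G$ of the Morava stabilizer group. We give a short proof of their theorem that uses no spectral sequences. It starts from the existence of a Real orientation. The slice differentials theorem and the vanishing line theorem are each replaced by an argument with a cover by two open sets.

## 1. Introduction

Let $\Gamma$ be a formal group law of finite height $h\ge 1$ over a perfect field $k$ of characteristic 2, and let $E=E(k,\Gamma)$ be its Lubin–Tate spectrum. The ring $\pi_*E$ is concentrated in even degrees and has a unit in degree 2. The ring $\pi_0E$ is local, with maximal ideal $\mathfrak m$ and residue field $k$, and the formal group of $E$ lifts $\Gamma$.

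By the Goerss–Hopkins–Miller theorem [GH], the group $\mathbb G_h=\mathrm{Aut}(k,\Gamma)$ acts on the $\mathbb E_\infty$-ring $E$. The kernel of its action on $k$ is $\mathbb S_h=\mathrm{Aut}_k(\Gamma)$.

**Theorem** ([D+, Theorem A]). *Let $G\subset\mathbb G_h$ be a finite subgroup, let $G_0=G\cap\mathbb S_h$, and put*
$$P=\begin{cases}2^{h+1}|G_0|&\text{if $|G_0|$ is even,}\\ 2|G_0|&\text{if $|G_0|$ is odd.}\end{cases}$$
*Then $\pi_PE^{hG}$ contains a unit. Hence $(E^{hG})^{*+P}(X)\cong (E^{hG})^*(X)$ for all $X$.*

This $P$ is the number $P(h,G)$ of [D+]. There it is written as $[G_0:H]$ times $2$, $2^{h+n+1}$ or $2^{h+4}$, according as a Sylow 2-subgroup $H$ of $G_0$ is trivial, $C_{2^n}$ or $Q_8$.

### Previous work

The case $G=C_2$ is due to Hahn and Shi [HS], building on Hu and Kriz [HK]. For cyclic 2-groups and particular forms of $E$, the theorem can be deduced from the Periodicity Theorem of Hill, Hopkins and Ravenel [HHR]; see [Mor]. The general case is proved in [D+, §2], using:

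1. the Real orientation of $E$ [HS];
2. the complete computation of the $C_2$-homotopy fixed point spectral sequence of $E$ [HK, HS];
3. the slice spectral sequence of the norms of Real bordism, and the Slice Differentials Theorem [HHR, Theorem 9.9];
4. the strong vanishing line theorem of Duan, Li and Shi [DLS];
5. Galois base change for homotopy fixed point spectral sequences [BG].

A second derivation, in [D+, §3], uses the transchromatic isomorphism of slice spectral sequences [MSZ]; see also [QZ]. I know of no other proof.

### What is new

The theorem is not new; the proof is. It keeps input 1 and removes inputs 2–5. It uses no result of [D+], and it takes place entirely in Borel cohomology.

The main case is a cyclic 2-group $G$ with sign representation $\sigma$. There are two steps.

- **Doubling** (Lemmas 3 and 4). For every power of two $r\geq4$, the bundle $r\sigma$ has a Thom class over a certain $r$-dimensional $G$-sphere. To pass from $r$ to $2r$, we multiply the Thom class by its mirror image. The gluing condition is then the identity $(1+y)(1-y)=1$ for a class $y$ of square zero.
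- **Nilpotence** (Lemma 2). A real quadric without real points shows that an Euler class is nilpotent. As a result, once $r=2^h|G|$, a Thom class over the sphere gives one over a point.

The resulting period $2^h|G|(\sigma-1)$ is weaker than the period $2^{h+1}(\sigma-1)$ used in [D+], but it gives the same integer period. I do not reprove the finer $RO(G)$-graded results of [D+, Theorems B–D].

Several ideas are borrowed. Combining norms of periods to get an integer period is the method of [HHR] and [D+]. Norming a nilpotence statement up from $C_2$ is the idea of [DLS]. The statement of Lemma 2 is known from the differentials of [HK, HS]. Its proof here was suggested by the role of quadrics of dimension $2^h-1$ in the work of Rost and Voevodsky [V]. Obtaining units from trivializations of bundles over spheres goes back to James periodicity; see [B].

### Results quoted

The ring $\mathrm{End}(\Gamma)$ has no zero divisors, so $C_2=\{[\pm1]\}$ is the only subgroup of order 2 in $\mathbb S_h$. Let $\sigma_2$ be its sign representation, and let $\rho=1+\sigma_2$, that is, $\mathbb C$ with complex conjugation. Let $C_2$ act on $\mathbb{CP}^\infty$ by conjugation, with base point $[1:0:\cdots]$. Apart from standard formalism, we quote two results.

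**(A)** [HS, Theorem 1.1] *A complex orientation $MU\to E$ refines to a $C_2$-map $MU_{\mathbb R}\to E$. In particular, there is a class $x\in\widetilde E^{\rho}_{C_2}(\mathbb{CP}^\infty)$ whose underlying class is a complex orientation.*

**(B)** [Hew]; see also [Buj]. *Every finite 2-subgroup of $\mathbb S_h$ is cyclic or isomorphic to $Q_8$.*

From (A) we use only the existence of $x$. Statement (B) is already needed to define $P(h,G)$ in [D+].

## 2. Units and periods

Let $G\subset \mathbb G_h$ be finite. For a $G$-space $X$ and a virtual real representation $\alpha$, put
$$E_G^\alpha(X)=\pi_0F(X_+,S^\alpha\wedge E)^{hG},\qquad E_G^\alpha=E_G^\alpha(\mathrm{pt}).$$
Thus $E_G^{-n}=\pi_nE^{hG}$. This is a multiplicative cohomology theory in which classes of degree 0 are central. The usual sign ambiguities of $RO(G)$-gradings are invertible factors and do not affect the arguments below. We write $S(V)$ for the unit sphere of a representation $V$.

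Restricting $u\in E_G^\alpha(X)$ to a point of $X$ and forgetting the action gives an element of $\pi_{-\dim\alpha}E$, the *value* of $u$ at that point. **A class is a unit if and only if all its values are units.** Indeed, if the values are units, multiplication by $u$ is an underlying equivalence $F(X_+,E)\to F(X_+,S^\alpha\wedge E)$, and homotopy fixed points preserve underlying equivalences.

Call $\alpha$ a *period of $G$* if $E_G^\alpha$ contains a unit. The periods form a subgroup of $RO(G)$.

We use four standard facts.

**(F1) Covers.** Suppose $X$ is the union of invariant open sets $U$ and $U'$. If $y$ vanishes on $U$ and $y'$ vanishes on $U'$, then $yy'=0$, because $yy'$ lifts to the cohomology of the pair $(X,U\cup U')$.

**(F2) Maps to spheres.** A free $G$-CW complex of dimension at most $\dim S(V)$ has a $G$-map to $S(V)$. One constructs it cell by cell.

**(F3) Euler classes and signs.** A pointed $G$-map $f:S^V\to S^{V'}$ defines a class in $E_G^{V'-V}$. For any pointed $G$-space $Y$, the map $\mathrm{id}_Y\wedge f$ induces multiplication by this class. The inclusion $S^0\to S^V$ defines the Euler class $a_V\in E_G^V$, which vanishes on every $G$-space that maps to $S(V)$. The map $-1:S^V\to S^V$ defines $\varepsilon_V\in E_G^0$. Both $a_V$ and $\varepsilon_V$ take direct sums to products.

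**(F4) Transfers and norms.** For $K\subset G$ there are a transfer and a norm,
$$\mathrm{tr}_K^G:E_K^{n}\to E_G^{n},\qquad N_K^G:E_K^\alpha\to E_G^{\mathrm{Ind}_K^G\alpha}.$$
On values they are the sum and, up to sign, the product of the conjugates indexed by $G/K$. The norm is the smash power indexed by $G/K$, followed by the $\mathbb E_\infty$-multiplication of $E$; see [HHR, §2] and [HM, Theorem 2.4]. It preserves products, $0$ and $1$. It sends $a_V$ to $a_{\mathrm{Ind}V}$ and $\varepsilon_V$ to $\varepsilon_{\mathrm{Ind}V}$. Since it preserves units, **induction takes periods of $K$ to periods of $G$.**

## 3. Two consequences of the Real orientation

In this section and the next, $G$ is a nontrivial cyclic 2-subgroup of $\mathbb S_h$, and $\sigma$ is its sign representation. Note that $G\supset C_2$.

**Lemma 1.** *We have $\varepsilon_\sigma=-1$ in $E_G^0$.*

*Proof.* Identify $\mathbb{CP}^1$ with $S^\rho$ by the coordinate $z_0/z_1$, and let $\iota:S^\rho\to\mathbb{CP}^\infty$ be the inclusion. The maps
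$$[z_0:z_1]\longmapsto[z_0:z_1\cos\theta:z_1\sin\theta],\qquad 0\le\theta\le\pi,$$
form a pointed equivariant homotopy from $\iota$ to $\iota\circ(-1)$. Hence $\varepsilon_\rho\cdot\iota^*x=\iota^*x$. The class $\iota^*x\in\widetilde E^\rho_{C_2}(S^\rho)=E^0_{C_2}$ is a unit by (A), so $\varepsilon_\rho=1$.

Applying $N_{C_2}^G$ gives $\varepsilon_{\mathbb R[G]}=1$. Since $G$ is cyclic, $\mathbb R[G]=1\oplus\sigma\oplus U$ with $U$ a complex representation. Scalar multiplication by $e^{i\theta}$ shows that $\varepsilon_U=1$, and $\varepsilon_1=-1$. Therefore $\varepsilon_\sigma=-1$. ∎

**Lemma 2 (Nilpotence).** *Let $q=2^h$. The $C_2$-equivariant Euler class $a=a_{\sigma_2}$ satisfies $a^{2q-1}=0$.*

*Proof.* The classes $1,x,\dots,x^q$ define a $C_2$-map
$$\bigvee_{i=0}^q S^{-i\rho}\wedge E\longrightarrow F(\mathbb{CP}^q_+,E).$$
It is an underlying equivalence by (A). So these classes are a basis of $E^\star_{C_2}(\mathbb{CP}^q)$ over $E^\star_{C_2}$.

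Consider the equivariant map
$$\phi:\mathbb{CP}^q\to\mathbb{CP}^q,\qquad [z_0:\dots:z_q]\mapsto[z_0^2+\dots+z_q^2:z_1^2:\dots:z_q^2],$$
and write $\phi^*x=\sum_{i=0}^q c_ix^i$. Since $\phi^*\mathcal O(1)=\mathcal O(2)$, the underlying class of $\phi^*x$ is the 2-series $[2](x)$. Since $\Gamma$ has height $h$, the coefficient of $x^q$ in that series is nonzero modulo $\mathfrak m$. Thus $c_q$ is a unit.

Let $Z\subset\mathbb{CP}^q$ be the quadric $z_0^2+\dots+z_q^2=0$. We cover $\mathbb{CP}^q$ by the complement of $Z$ and an invariant tubular neighbourhood of $Z$.

- The map $\phi$ sends the complement of $Z$ into the affine chart $\{z_0\neq0\}$, which contracts equivariantly to the base point. So $\phi^*x$ vanishes on the complement.
- The quadric $Z$ is a closed manifold of dimension $2q-2$. It has no real points, so $C_2$ acts freely on it. By (F2), $Z$ maps to $S((2q-1)\sigma_2)$, and hence so does its tubular neighbourhood. So $a^{2q-1}$ vanishes on the neighbourhood.

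By (F1), $a^{2q-1}\phi^*x=0$. Taking the coefficient of $x^q$ gives $a^{2q-1}c_q=0$, and therefore $a^{2q-1}=0$. ∎

## 4. Doubling

**Lemma 3 (Doubling).** *Let $V$ be a nonzero complex representation of $G$. If there is a unit of degree $\alpha$ on $S(V\oplus\sigma)$, then there is a unit of degree $2\alpha$ on $S(V\oplus V\oplus\sigma)$.*

*Proof.* Let $u$ be the given unit on $B=S(V\oplus\sigma)$. Let $A=S(V)$ be the equator of $B$, and let $\tau:B\to B$ be the reflection in the equator. Define $G$-maps $p_1,p_2:A\times B\to B$ by $p_1(v,b)=v$ and $p_2(v,b)=b$. Since $p_1^*u$ is a unit, there is a unique $y\in E_G^0(A\times B)$ with
$$p_2^*u=(1+y)\,p_1^*u. \tag{1}$$

*Step 1: $y^2=0$.* On the open set $\{b\ne -v\}$, shortest arcs give a $G$-homotopy $p_2\simeq p_1$. On the open set $\{b\neq v\}$ they give $p_2\simeq -p_1$, and multiplication by $e^{i\theta}$ gives $-p_1\simeq p_1$. So $y$ vanishes on both sets. They cover $A\times B$, so $y^2=0$ by (F1).

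*Step 2: $(1\times\tau)^*y=-y$.* The subspace $S(\sigma)\subset B$ consists of the two poles. Thus $A\times S(\sigma)$ lies in $\{b\neq -v\}$, and $y$ vanishes on it. So $y$ comes from the reduced cohomology of
$$(A\times B)/(A\times S(\sigma))\;\cong\;(A\times A)_+\wedge S^\sigma .$$
Here we identify $B\smallsetminus S(\sigma)$ with $A\times\sigma$ by $(w,t)\mapsto(w/|w|,\,t/|w|)$. On this quotient, $1\times\tau$ is the map $-1$ on the factor $S^\sigma$. It therefore induces multiplication by $\varepsilon_\sigma$, which is $-1$ by Lemma 1.

*Step 3: gluing.* Applying $(1\times\tau)^*$ to (1) gives $p_2^*\tau^*u=(1-y)\,p_1^*u$. Multiplying this with (1), we get
$$p_2^*(u\cdot\tau^*u)=(1-y^2)\,p_1^*(u^2)=p_1^*(u^2).$$
So the units $u^2|_A$ on $A$ and $u\cdot\tau^*u$ on $B$ have the same pullback to $A\times B$.

The sphere $S(V\oplus V\oplus\sigma)$ is the join $A*B$, which is the double mapping cylinder of $A\leftarrow A\times B\to B$. By Mayer–Vietoris, the two units are the restrictions of one class on $A*B$. This class is a unit, since $A*B$ is connected. ∎

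Fix a generator $g$ of $G$. Let $\lambda$ be $\mathbb C$ with $g$ acting by $e^{2\pi i/|G|}$. For even $r$, let $X_r$ be the $r$-dimensional sphere $S(\tfrac r2\lambda\oplus\sigma)$.

**Lemma 4.** *For every power of two $r\geq4$, there is a unit of degree $r\sigma-r$ on $X_r$.*

*Proof.* By Lemma 3, it suffices to treat $r=4$.

Identify $4\sigma$ with the quaternions $\mathbb H$, with $g$ acting by $-1$. Suppose a compact $G$-space $X$ has a $G$-map $f:X\to 4\sigma\smallsetminus\{0\}$. Left multiplication by $f$ is then an isomorphism of $G$-vector bundles $X\times\mathbb R^4\cong X\times4\sigma$. The resulting map $X_+\wedge S^4\to S^{4\sigma}$ defines a class of degree $4\sigma-4$ on $X$ with values $\pm1$, hence a unit.

Suppose first that $|G|=4m$. On $X_4=S(\lambda\oplus\lambda\oplus\sigma)$ we use the suspended Hopf map
$$f(z,w,t)=t+\bar\xi j\xi,\qquad\text{where }\xi=z^m+w^mj\in\mathbb H .$$
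The quaternion $\bar\xi j\xi$ is purely imaginary and has length $|\xi|^2$, so $f$ is nowhere zero. The generator $g$ sends $t$ to $-t$ and $\xi$ to $i\xi$. Since $\bar i\,j\,i=-j$, it sends $f$ to $-f$, as required.

Now suppose that $|G|=2$, so that $X_4=S(5\sigma)$. The inclusion $S(4\sigma)\subset4\sigma\smallsetminus\{0\}$ gives a unit on the equator $S(4\sigma)$. Since $X_4/S(4\sigma)\cong G_+\wedge S^4$, the obstruction to extending this class to $X_4$ lies in $\widetilde E^1(S^4)=\pi_3E=0$. Any extension is a unit, since $X_4$ is connected. ∎

**Proposition 5.** *Let $r=2^h|G|$. Then $r\sigma-r$ is a period of $G$.*

*Proof.* Let $q=2^h$ and $W=\mathrm{Ind}_{C_2}^G\sigma_2$. Applying $N_{C_2}^G$ to Lemma 2 gives $a_W^{2q-1}=0$.

The representation $2qW$ has dimension $r$. Every nontrivial subgroup of $G$ contains $C_2$, which acts on $W$ by $-1$. So $S(2qW)$ is a free $G$-manifold of dimension $r-1$, and it maps to $X_r$ by (F2). Pulling back the class of Lemma 4, we get a unit $u$ of degree $r\sigma-r$ on $S(2qW)$.

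The inclusion $W\subset 2qW$ gives a map of cofibre sequences
$$\begin{array}{ccccc}
S(W)_+&\longrightarrow&S^0&\longrightarrow&S^{W}\\
\downarrow&&\Vert&&\downarrow\\
S(2qW)_+&\longrightarrow&S^0&\longrightarrow&S^{2qW}.
\end{array}$$
The right vertical map induces multiplication by $a_W^{2q-1}=0$. By naturality, the coboundary of $u|_{S(W)}$ is zero. Hence $u|_{S(W)}$ is pulled back from a class in $E_G^{r\sigma-r}$. The value of that class is a value of $u$, so it is a unit. ∎

## 5. Proof of the theorem

**Step 1: $2^{h+1}|H|$ is a period of every finite 2-subgroup $H\subset\mathbb S_h$.**

For the trivial group, every even integer is a period.

Let $H$ be nontrivial and cyclic, let $K$ be its subgroup of index 2, and put $r=2^{h+1}|K|=2^h|H|$. By induction on the order, $r$ is a period of $K$. So $\mathrm{Ind}_K^H r=r+r\sigma$ is a period of $H$. Subtracting the period $r\sigma-r$ of Proposition 5 gives the period $2r=2^{h+1}|H|$.

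By (B), only $H=Q_8$ remains. Let $\chi_1,\chi_2,\chi_3$ be its nontrivial one-dimensional real representations. Their kernels $K_1,K_2,K_3$ are cyclic of order 4. In $RO(Q_8)$ we have
$$\sum_{i=1}^3\mathrm{Ind}_{K_i}^{Q_8}1-\mathrm{Ind}_{C_2}^{Q_8}1=\sum_{i=1}^3(1+\chi_i)-(1+\chi_1+\chi_2+\chi_3)=2 .$$
By the cyclic case, $2^{h+3}$ is a period of $C_2$ and of each $K_i$. Multiplying the identity by $2^{h+3}$ shows that $2^{h+4}=2^{h+1}|Q_8|$ is a period of $Q_8$.

**Step 2: arbitrary finite subgroups.**

Let $G$, $G_0$ and $P$ be as in the theorem, and let $H$ be a Sylow 2-subgroup of $G_0$. By Step 1, there is a unit $w\in\pi_PE^{hH}$. This includes the case of trivial $H$, because $P$ is even.

Consider the one-dimensional $k$-vector space
$$L=\pi_PE/\mathfrak m\,\pi_PE\;\cong\;(\pi_2E/\mathfrak m\,\pi_2E)^{\otimes P/2}.$$
A class in $\pi_PE^{hG}$ is a unit exactly when its image in $L$ is nonzero. The group $G$ acts semilinearly on $L$. The subgroup $G_0$ acts through the $(P/2)$-th power of a character $G_0\to k^\times$. Since $|G_0|$ divides $P/2$, it acts trivially.

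The map $\pi_PE^{hH}\to L$ is surjective. Indeed, write a bar for reduction modulo $\mathfrak m$. For $c\in\pi_0E$, the class $N_e^H(c)\,w$ maps to $\bar c^{\,|H|}\bar w$. Since $k$ is perfect and $|H|$ is a power of 2, every element of $k$ has the form $\bar c^{\,|H|}$.

Given $b\in k$, choose a class in $\pi_PE^{hH}$ that maps to $b\bar w$, and transfer it to $\pi_PE^{hG}$. The image of the transfer in $L$ is
$$\sum_{g\in G/H}g(b\bar w)=[G_0:H]\sum_{g\in G/G_0}g(b)\,g(\bar w).$$
The index $[G_0:H]$ is odd, each $g(\bar w)$ is nonzero, and the elements of $G/G_0$ act as distinct automorphisms of $k$. By Dedekind's linear independence of field automorphisms, the sum is nonzero for some $b$. For this $b$, the transfer is a unit in $\pi_PE^{hG}$.

Multiplication by this unit is an equivalence $\Sigma^PE^{hG}\simeq E^{hG}$, which proves the theorem. ∎
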